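# An ADHM Construction of Higher-Dimensional Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twistor description of a stationary black hole with $n-3$ axial symmetries reduces the metric to one patching matrix. Known methods constrain this matrix by algebraic equations, but do not say in general which solution of them is free of naked singularities. This article constructs the patching matrix and the Ernst potential from the rod structure and the angular momenta alone. The only nonlinear step is the minimization of an explicit strictly convex function of finitely many positive definite matrices. The construction allows any number of horizons, including degenerate ones, in five-dimensional asymptotically flat space-times and their toroidal Kaluza–Klein analogues. It also expresses the conformal factor, the cone angles and the surface gravities by determinants.

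**Contents.** 1. Introduction. 2. Ernst Potential and Rod Structure. 3. From Rod Structure to ADHM Data. 4. ADHM meets Einstein. 5. Behaviour on the Axis and at Infinity. 6. Patching Matrix and Cone Angles. 7. Summary and Outlook.

## 1. Introduction

Since the work of Ward (1983) and Woodhouse & Mason (1988), stationary axisymmetric vacuum metrics have been described by holomorphic bundles, each given by a patching matrix $P$. Metzner (2013) extended the description to higher dimensions with a generalized Ernst potential $J'$. He also proved the relation $P_-=MP_+^{-1}M$ between the patching matrices of the two outer rods. This was a tool for the inverse problem of finding $P$ from the rod structure and angular momenta, which Metzner & Tod (2013) studied by an ansatz for up to three nuts.

There are two partial answers to that problem. Harmonic map theory shows that the data determine at most one solution (Hollands & Yazadjiev 2008), and that one exists up to conical singularities (Khuri, Weinstein & Yamada 2018; Kakkat et al. 2022). It gives no formula. Inverse scattering gives rational axis data in five dimensions, but these contain further parameters subject to nonlinear equations with several real branches (Lucietti & Tomlinson 2020a,b). Sakamoto & Tomizawa (2026) express the monodromy matrix in the same parameters, and note that the algebraic conditions guarantee neither its factorization nor global regularity.

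This article solves the inverse problem for every rod structure along the following route:

$$
\text{rod data}\ \xrightarrow{\ \text{explicit}\ }\ (B_1,B_2,E,F)\ \xrightarrow{\ \text{convex minimum}\ }\ G\ \xrightarrow{\ \text{linear algebra}\ }\ J',\ P,\ \text{cone angles}.
$$

Section 2 fixes the boundary value problem. Section 3 introduces the four matrices and the convex function. In Section 4 its minimum $G$ yields a solution of the field equations, whose boundary behaviour is determined in Section 5. The main results are Theorem 6.1, which identifies $J'$ and $P$, and Theorem 6.2, which gives the cone angles. The regular branch is selected by one finite condition, namely that $G$ is positive definite.

The method adapts the ADHM construction (Atiyah et al. 1978) in its form for ALE spaces (Kronheimer & Nakajima 1990). It was suggested by Kronheimer's (1985) correspondence between singular monopoles and invariant instantons, and by Klyachko's (1990) description of toric bundles through filtrations. The convexity argument is that of Kempf & Ness (1979) and King (1994). The proofs below are direct and do not use these theories.

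The closest explicit results concern Riemannian instantons in four dimensions. Dunajski, Mason & Tod (2026) construct their patching matrices. Andersson, Dahl & Nilsson (2026) give closed formulas with positive parameters and reach every rod structure by a degree argument. Aksteiner (2026) finds a convex potential whose critical points are the smooth metrics. Those works treat $2\times2$ matrices and do not cover rotating Lorentzian horizons.

## 2. Ernst Potential and Rod Structure

Consider a stationary space-time of dimension $n\ge5$ with $n-3$ commuting axial Killing vectors, which span a vector space $U$. It is taken to be asymptotic to $\mathbb R^{1,4}\times T^{n-5}$, so $n=5$ is the asymptotically flat case. In Weyl coordinates

$$
ds^2=-\frac{r^2\,dt^2}{\det\tilde A}+\tilde A_{IK}(d\varphi^I+\omega^Idt)(d\varphi^K+\omega^Kdt)+\frac{e^{2\gamma}}{\det\tilde A}(dr^2+dz^2). \tag{2.1}
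$$

Let $\chi$ be the $U^*$-valued twist potential. The Ernst potential adapted to a horizon is the quadratic form on $W=\mathbb R\oplus U$ given by

$$
J'(w,w)=\tilde A(u,u)+\frac{(s-\chi(u))^2}{\det\tilde A},\qquad w=(s,u). \tag{2.2}
$$

Every positive definite unimodular form has this shape. Put $\xi=z+\mathrm ir$, and let $\nabla$ refer to $\mathbb R^3$ with cylindrical coordinates $r,z$. The vacuum equations are (Khuri et al. 2018, Sec. 2; Kakkat et al. 2022)

$$
\nabla\cdot(J'^{-1}\nabla J')=0, \tag{2.3}
$$

$$
\partial_\xi\gamma=\frac{\mathrm ir}{4}\operatorname{tr}\,(J'^{-1}\partial_\xi J')^2, \tag{2.4}
$$

together with $d\omega=\pm r(\det\tilde A)^{-1}\tilde A^{-1}{*d\chi}$. The last equation is integrable by Yang's equation (2.3).

For real $a$ define $x_a,y_a\ge0$ by

$$
x_ay_a=r,\qquad y_a^2-x_a^2=2(z-a).
$$

On the axis, $x_a$ vanishes above $a$ and $y_a$ vanishes below $a$. Their logarithms are harmonic for $r>0$, and

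$$
\partial_\xi x_a=-\frac1{2(x_a-\mathrm iy_a)},\qquad \partial_\xi y_a=\mathrm i\,\partial_\xi x_a. \tag{2.5}
$$

**Definition 2.1.** *Rod data* consist of nuts $a_1\le\dots\le a_N$, $N\ge2$, which divide the axis into rods $0,\dots,N$. The finite rod $j$ has length $\ell_j=a_{j+1}-a_j$. Each rod is either an *axis rod* with a vector $0\ne v_j\in U$, or a *horizon* with a covector $L_j\in U^*$. We require the following.

(a) Rods $0$ and $N$ are axis rods, and a splitting $U=\mathbb Rv_0\oplus U^\natural\oplus\mathbb Rv_N$ is given, with an inner product on $U^\natural$.

(b) Axis rods have positive length, adjacent axis rods have independent vectors, and no two horizons are adjacent.

(c) If a horizon $h$ is *degenerate*, that is $\ell_h=0$, then $L_h(v_{h-1})\ne0\ne L_h(v_{h+1})$.

The letter $h$ will always run over horizons. The covector $L_h$ is the jump of $\chi$, which for $n=5$ is $\pm4/\pi$ times the angular momentum. Write $u=u^\flat+u^\natural+u^\sharp$ according to (a). Give $W$ the inner product in which its four summands are orthogonal and $(1,0),v_0,v_N$ are unit vectors. Determinants on $W$ and $U$ refer to this product.

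Put $\chi_j=\sum_{h>j}L_h$. Each rod defines a decreasing filtration of $W$. For an axis rod it is

$$
W_j^1=\mathbb R\,(\chi_j(v_j),v_j)\ \subset\ W_j^0=\{s=\chi_j(u)\}\ \subset\ W_j^{-1}=W .
$$

For a horizon, $W_j^1=0$ and $W_j^0=W$. The vectors in $W_j^d$ are meant to have length $O(r^d)$ near the rod.

**Definition 2.2.** A positive definite unimodular solution $J'$ of (2.3) on $r>0$ *realizes* the rod data if it satisfies two conditions.

(i) Given $z_0\in\mathbb R$, take a basis $w_\alpha$ of $W$ adapted to the filtrations just above and just below $z_0$, with degrees $d_\alpha^+$ and $d_\alpha^-$. Near $(0,z_0)$, $J'$ lies between two positive multiples of the form in which the $w_\alpha$ are orthogonal with lengths $x_{z_0}^{d_\alpha^+}y_{z_0}^{d_\alpha^-}$.

(ii) As $R=\sqrt{r^2+z^2}\to\infty$, the ratio of $J'(w,w)$ to

$$
r^{-2}(s-\chi_j(u))^2+y_{a_1}^2|u^\flat|^2+|u^\natural|^2+x_{a_N}^2|u^\sharp|^2
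$$

tends uniformly to $1$. Here $j=N$ for $z\ge0$ and $j=0$ for $z\le0$.

On a rod of positive length define

$$
\beta_j=\lim_{r\to0}\frac{\sqrt{\tilde A(v_j,v_j)\det\tilde A}}{r\,e^\gamma}\quad\text{(axis)},\qquad \beta_j=\lim_{r\to0}e^{-\gamma}\quad\text{(horizon)}.
$$

On an axis rod, $2\pi\beta_j$ is the cone angle if $v_j$ has period $2\pi$. On a horizon, $\beta_j$ is the surface gravity. The data are *balanced* if $\beta_j=1$ on all finite axis rods.

Conditions (i) and (ii) are the boundary conditions of Khuri et al. (2018). By their Theorem 1(i), the Ernst potential of a well-behaved asymptotically flat five-dimensional vacuum solution of this type, without degenerate horizons, realizes balanced rod data.

**Lemma 2.3** (after Weinstein 1995). *At most one $J'$ realizes given rod data.*

*Proof.* Solutions of (2.3) are harmonic maps into a symmetric space of nonpositive curvature, so the distance between two of them is subharmonic. It is bounded by (i) and (ii), hence extends subharmonically across the axis, which has zero capacity. It tends to zero at infinity, and so vanishes. ∎

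## 3. From Rod Structure to ADHM Data

### 3.1. Four linear maps

Let $V$ be the real vector space with basis

$$
[k]_i,\qquad 1\le k\le N-1,\quad k-N\le i\le k .
$$

Thus each finite rod $k$ contributes $N+1$ vectors. Let $V_i$ be the span of those with subscript $i$. It is the sum of two *sites*, one spanned by axis rods and one by horizons. For $u\in U$ and an axis rod $k$ put

$$
Z(u)=\sum_hL_h(u)[h],\qquad Z_k^+=\sum_{h>k}L_h(v_k)[h],\qquad Z_k^-=-\sum_{h<k}L_h(v_k)[h].
$$

A subscript $i$ places such a sum in $V_i$.

**Definition 3.1.** The maps $B_1,B_2:V\to V$, $F:V\to W$ and $E:W\to V$ are as follows. For every finite rod $k$,

$$
B_1[k]_i=[k]_{i+1}\ \ (i<0),\qquad B_2[k]_i=[k]_{i-1}\ \ (i>0).
$$

For every finite axis rod $k$,

$$
B_1[k]_i=\big(Z_k^+-\delta_{i0}Z(v_k^\flat)\big)_{i+1}\ \ (i\ge0),\qquad B_2[k]_i=\big(Z_k^-+\delta_{i0}Z(v_k^\sharp)\big)_{i-1}\ \ (i\le0),
$$

$$
F[k]_1=v_k^\flat,\qquad F[k]_0=v_k^\natural,\qquad F[k]_{-1}=v_k^\sharp .
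$$

Finally,

$$
F[h]_0=(1,0),\qquad E(s,u)=-Z(u^\flat)_1-Z(u^\natural)_0-Z(u^\sharp)_{-1}.
$$

All other values on basis vectors are zero.

The maps $B_1,B_2$ are nilpotent. Each of the four maps sends different sites, or summands of $W$, into different ones. Moreover

$$
B_2B_1-B_1B_2+EF=0. \tag{3.1}
$$

Indeed, all three terms kill the horizon vectors. On an axis vector $[k]_i$ the commutator vanishes for $|i|\ge2$. For $i=1,0,-1$ it equals $Z(v_k^\flat)_1$, $Z(v_k^\natural)_0$, $Z(v_k^\sharp)_{-1}$ respectively, because $Z_k^+-Z_k^-=Z(v_k)$.

### 3.2. A convex function

From now on put $a_i=a_{i+N}$ for $i\le0$, and $\theta_i=2(a_{i+1}-a_i)$. Thus

$$
\theta_j=\theta_{j-N}=2\ell_j\quad(1\le j\le N-1),\qquad \theta_0=-2\sum_j\ell_j .
$$

Let $G$ be an inner product on $V$ for which the sites are orthogonal, and let $G_i$ be its matrix on $V_i$. With adjoints taken relative to $G$, define

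$$
\mathcal K(G)=\operatorname{tr}\big(B_1^*B_1+B_2^*B_2+F^*F+EE^*\big)+\sum_i\theta_i\log\det G_i. \tag{3.2}
$$

Call $S\subset V$ *invariant* if it is a sum of subspaces of the sites and is preserved by $B_1$ and $B_2$. Put $\theta(S)=\sum_i\theta_i\dim S_i$.

**Lemma 3.2.** *Let $S$ and $T$ be invariant.*

(1) *If $0\ne S\subset\ker F$, then $\theta(S)<0$.*

(2) *If $\operatorname{im}E\subset T\ne V$, then $\theta(V)-\theta(T)>0$.*

*Proof.* Identify $V_i$ with a subspace of $V_0$ by dropping subscripts. Write $S_j^+=S_j$ and $S_j^-=S_{j-N}$ for $0\le j\le N$, where $S_{\pm N}=0$. By invariance, $S_j^+$ decreases from $S_0$ to $0$ as $j$ grows, and $S_j^-$ increases from $0$ to $S_0$. We have

$$
\theta(S)=2\sum_j\ell_j\big(\dim S_j^++\dim S_j^--\dim S_0\big). \tag{3.3}
$$

(1) We claim that $S_j^+\cap S_{j'}^-=0$ if $j\le j'$ are equal, or are consecutive among the rods of positive length. An element $\eta$ of this intersection involves only the rods from $j$ to $j'$. At most one of them is a horizon, and $[h]\notin S_0$ because $F[h]_0\neq0$. So $\eta=\sum c_k[k]$ involves only finite axis rods.

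Put $u=\sum c_kv_k$. The condition $FS=0$ gives $u^\natural=0$. It also gives $u^\flat=0$ unless $j=0$, and $u^\sharp=0$ unless $j'=N$. In these exceptional cases set $c_0v_0=-u^\flat$ and $c_Nv_N=-u^\sharp$. We obtain a relation $\sum c_kv_k=0$ among the axis rods from $j$ to $j'$.

By (b) this relation is trivial unless $j$ and $j'$ enclose a degenerate horizon $h$. In that case the relation gives $B_1\eta_j=c_jL_h(v_j)[h]_h$, which lies in $S$. Hence $c_j=0$ by (c), and then $c_{j'}=0$. This proves the claim.

The case $j=j'$ shows that every term of (3.3) is nonpositive. If $\theta(S)=0$, then $S_0=S_j^+\oplus S_j^-$ for every rod of positive length. If $S_j^+=S_0$ and $j'$ is the next such rod, the claim gives $S_{j'}^-=0$, so $S_{j'}^+=S_0$. Starting from $j=0$ we reach $S_0=S_N^+=0$, and hence $S=0$.

(2) The addition map $V_j/T_j\oplus V_{j-N}/T_{j-N}\to V_0/T_0$ is onto. Hence $\theta(V)-\theta(T)\ge0$. If equality holds, the map is injective whenever $\ell_j>0$. Since it kills $([j],-[j])$, we get $[j]\in T_j^\pm$ for those $j$.

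Let $h$ be degenerate. Then $T_h^+$ contains $B_1[h-1]_{h-1}$, or $-Ev_0$ if $h=1$. This vector is $L_h(v_{h-1})[h]$ plus a combination of later horizons. Descending induction and (c) give $[h]\in T_h^+$. In the same way $B_2$ and $Ev_N$ give $[h]\in T_h^-$. The vectors found generate $V$, so $T=V$. ∎

**Proposition 3.3.** *The function $\mathcal K$ is strictly convex along geodesics and has exactly one critical point, its minimum. This is the only positive definite solution $G$ of*

$$
[B_1^*,B_1]+[B_2^*,B_2]+F^*F-EE^*=\theta_i\quad\text{on }V_i. \tag{3.4}
$$

*Proof.* Geodesics have the form $G(e^{t\varepsilon}\cdot,\cdot)$, with $\varepsilon$ self-adjoint and preserving the sites. Along one of them, $\mathcal K$ is a sum of exponentials with nonnegative coefficients plus $t\sum\theta_i\operatorname{tr}\varepsilon|_{V_i}$. Its first derivative at $t=0$ vanishes for all $\varepsilon$ exactly when (3.4) holds. Its second derivative is

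$$
\|[\varepsilon,B_1]\|^2+\|[\varepsilon,B_2]\|^2+\|F\varepsilon\|^2+\|\varepsilon E\|^2. \tag{3.5}
$$

Let $\varepsilon\ne0$ and suppose no exponential grows as $t\to\infty$. Let $V^\lambda$ be the sum of the eigenspaces of $\varepsilon$ with eigenvalue at most $\lambda$. Then $V^\lambda$ is invariant, lies in $\ker F$ for $\lambda<0$, and contains $\operatorname{im}E$ for $\lambda\ge0$. The slope of the linear term is

$$
\int_0^\infty\big(\theta(V)-\theta(V^\lambda)\big)\,d\lambda-\int_{-\infty}^0\theta(V^\lambda)\,d\lambda ,
$$

which is positive by Lemma 3.2.

So $\mathcal K\to\infty$ along every ray. Being convex, it is therefore proper and attains its minimum. If (3.5) vanished for some $\varepsilon\ne0$, then $\mathcal K$ would be affine along that geodesic and could not tend to $+\infty$ at both ends. Hence the Hessian is positive definite, and the critical point is unique. ∎

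Henceforth $G$ denotes this minimum.

## 4. ADHM meets Einstein

### 4.1. A weighted complex

By (3.1) we have a complex $C^0=V\to C^1=V\oplus V\oplus W\to C^2=V$ with differentials

$$
\sigma_0e=\big((B_1-1)e,\ (B_2-1)e,\ Fe\big),\qquad \tau_0(p,q,w)=(B_2-1)p-(B_1-1)q+Ew .
$$

Since $1-B_2$ is invertible, $H^0=H^2=0$ and every class in $H^1$ has exactly one representative with $q=0$. This representative has the form

$$
b(w)=\big((1-B_2)^{-1}Ew,\ 0,\ w\big).
$$

We use it to identify $H^1$ with $W$. The class of a cocycle $(p,q,w)$ is then $w+F(1-B_2)^{-1}q$.

The dependence on $(r,z)$ enters only through weights. Write $x_i=x_{a_i}$ and $y_i=y_{a_i}$. To the axis site of $V_i$ assign

$$
m=y_1\cdots y_i\ \ (i\ge0),\qquad m=x_{i+1}\cdots x_0\ \ (i\le0).
$$

To the horizon site assign the same monomial divided by $r$. The weights of the summands of the complex are:

| summand | $C^0$ | $p$ | $q$ | $C^2$ | $\mathbb R$ | $\mathbb Rv_0$ | $U^\natural$ | $\mathbb Rv_N$ |
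|---|---|---|---|---|---|---|---|---|
| weight | $m$ | $x_im$ | $y_{i+1}m$ | $rm$ | $1/r$ | $y_1$ | $1$ | $x_N$ |

The norm of a cochain is obtained by multiplying each component by its weight and then using $G$ and the product on $W$. We define

$$
J'(w,w)=\min_{e\in V}\|b(w)+\sigma_0e\|^2. \tag{4.1}
$$

The maps $B_1,B_2,E,F$ in the differentials connect summands of equal weight. Let $\mathsf x,\mathsf y,\mathsf x_+,\mathsf y_+$ act on $V_i$ as $x_i,y_i,x_{i+1},y_{i+1}$. After each summand is multiplied by its weight, the differentials become

$$
\sigma e=\big((B_1-\mathsf x)e,\ (B_2-\mathsf y_+)e,\ Fe\big),\qquad \tau(p,q,w)=(B_2-\mathsf y)p-(B_1-\mathsf x_+)q+Ew. \tag{4.2}
$$

With $\Delta=\sigma^*\sigma$, and $\mathsf b$ the weighted version of $b$, formula (4.1) reads

$$
J'=\mathsf b^*\big(1-\sigma\Delta^{-1}\sigma^*\big)\mathsf b. \tag{4.3}
$$

**Lemma 4.1.** *We have $\Delta=\tau\tau^*$, and $\Delta$ is positive definite on the closed half-plane $r\ge0$.*

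*Proof.* The mixed terms of $\sigma^*\sigma$ and $\tau\tau^*$ agree, because $\mathsf xB_1=B_1\mathsf x_+$ and $\mathsf y_+B_2=B_2\mathsf y$. The other terms agree by (3.4), since $x_i^2-y_i^2=2(a_i-z)$.

If $\Delta e=0$, then $\sigma e=\tau^*e=0$. So the span of the site components of $e$ is preserved by $B_1,B_2,B_1^*,B_2^*$ and killed by $F$ and $E^*$. The orthogonal projection $\varepsilon$ onto this span makes (3.5) vanish. Hence $\varepsilon=0$ and $e=0$. ∎

### 4.2. The field equations

**Proposition 4.2.** *The form (4.1) satisfies Yang's equation (2.3).*

*Proof.* Let $\Pi_0,\Pi,\Pi_2$ be the orthogonal projections in $C^1$ onto the coboundaries, their complement in the cocycles, and the complement of the cocycles. For a derivative $\partial$, let $M_p$ be the diagonal operator $2\,\partial\log(\text{weight})$ on $C^p$.

Work first in the unweighted frame, where cocycles and coboundaries are fixed subspaces. The orthogonal projection $\pi$ onto a fixed subspace satisfies $\partial\pi=\pi M_1(1-\pi)$. The endomorphism $J'^{-1}\partial J'$ of $H^1$ is induced by $(1-\Pi_2)M_1(1-\Pi_0)$. The logarithms of the weights are harmonic, so differentiating once more gives

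$$
\nabla\cdot(J'^{-1}\nabla J')=\sum\Pi M_1(\Pi_2-\Pi_0)M_1\Pi ,
$$

summed over three Cartesian derivatives.

In the frame (4.2) we have $\Pi_0=\sigma\Delta^{-1}\sigma^*$, and $\Pi_2=\tau^*\Delta^{-1}\tau$ by Lemma 4.1. Moreover

$$
M_1\sigma=\sigma M_0+2\partial\sigma,\qquad \tau M_1=M_2\tau-2\partial\tau. \tag{4.4}
$$

The divergence is therefore

$$
4\sum\Pi\big(\partial\tau^*\Delta^{-1}\partial\tau-\partial\sigma\,\Delta^{-1}\partial\sigma^*\big)\Pi .
$$

By (2.5) and (4.2),

$$
\partial_\xi\tau=\mathrm i\,\partial_\xi\sigma^*, \tag{4.5}
$$

where $*$ is extended complex-linearly. So $\nabla\tau$ is $\nabla\sigma^*$ turned through a right angle in the $(r,z)$-plane, and the two sums cancel. ∎

The next formula is an analogue of Osborn's (1979) determinant formula for instantons.

**Proposition 4.3.** *The solution of (2.4) with $e^{2\gamma}\sim r^2/2R$ at infinity is*

$$
e^{2\gamma}=\frac{r^2\det\Delta}{\prod_i(x_i^2+y_i^2)\,\prod_{i<l}(y_i^2+x_l^2)^2}\ \prod_h\frac{x_{h+1}^2}{x_h^2},\qquad 1\le i,l\le N. \tag{4.6}
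$$

*Proof.* Take $\partial=\partial_\xi$, $\Gamma=\Delta^{-1}$ and $Q=\sigma^*\partial\sigma$. From $\tau\sigma=0$ and (4.5) we get $\tau\,\partial\sigma=-\mathrm iQ^*$ and $(\partial\tau)\tau^*=Q$.

Split $M_1$ into blocks by $\Pi_0,\Pi,\Pi_2$. The middle block represents $J'^{-1}\partial J'$. By (4.4), the outer diagonal blocks are similar to $M_0+2\Gamma Q$ and $M_2-2Q\Gamma$, and $\tau M_1\sigma=-2\mathrm iQ^*$. The contributions to $\operatorname{tr}M_1^2$ of the blocks adjacent to the middle one cancel by (4.5). Hence

$$
\operatorname{tr}(J'^{-1}\partial J')^2=\operatorname{tr}M_1^2-\operatorname{tr}(M_0+2\Gamma Q)^2-\operatorname{tr}(M_2-2Q\Gamma)^2+8\operatorname{tr}(\Gamma Q\Gamma Q^*).
$$

The symmetry of $\sigma^*M_1\sigma=\Delta M_0+2Q$ gives $2(Q-Q^*)=M_0\Delta-\Delta M_0$. The right side thus reduces to

$$
\operatorname{tr}M_1^2-\operatorname{tr}M_0^2-\operatorname{tr}M_2^2+4\operatorname{tr}\big((M_2-M_0)Q\Gamma\big).
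$$

Now $M_2-M_0=-\mathrm i/r$ and $2\operatorname{tr}Q\Gamma=\partial\log\det\Delta$. So, up to a constant,

$$
\gamma=\tfrac12\log\det\Delta+\sum\nolimits^\pm\gamma[m],\qquad\text{where }\ \partial\gamma[m]=\mathrm ir(\partial\log m)^2. \tag{4.7}
$$

The sum runs over the weights of all basis vectors, with sign $+$ for $C^1$ and $-$ for $C^0$ and $C^2$.

Put $Y_k=y_1\cdots y_k$ and $X_k=x_k\cdots x_N$. For an axis rod $k$, the signed sum of weights telescopes over $i$ to the formal sum

$$
\langle r\rangle-\langle1\rangle+\langle Y_{k+1}\rangle-\langle rY_k\rangle+\langle X_k\rangle-\langle rX_{k+1}\rangle. \tag{4.8}
$$

For a horizon each entry is divided by $r$. We have $\gamma[rm]=\gamma[m]+\log m+\frac12\log r$. Summing over $k$ and adding the weights of $W$ gives

$$
\sum\nolimits^\pm\gamma[m]=\gamma[X_1]+\gamma[Y_N]-\log\Omega-\tfrac{N-2}2\log r,\qquad \Omega=\prod_{i<l}y_ix_l\prod_h\frac{x_h}{x_{h+1}}. \tag{4.9}
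$$

For $D_{il}=x_ix_l+y_iy_l$, equation (2.5) gives

$$
\mathrm ir\,(\partial\log x_i\,\partial\log y_l+\partial\log x_l\,\partial\log y_i)=\tfrac12\partial\log D_{il}.
$$

Since $X_1Y_N=r^N$, it follows that

$$
\gamma[X_1]+\gamma[Y_N]=\tfrac{N^2}2\log r-\tfrac12\sum_{i,l}\log D_{il}. \tag{4.10}
$$

Formula (4.6) now follows from $y_ix_lD_{il}=r(y_i^2+x_l^2)$. The constant is correct because $\Delta=2R+O(R^{1/2})$ and $\dim V=N^2-1$. ∎

## 5. Behaviour on the Axis and at Infinity

Fix a rod $j$ of positive length. The *order* $o(m)$ of a summand is the order of vanishing in $r$ of its weight $m$ on that rod. For $1\le i\le N$, the function $x_i$ has order $1$ if $i\le j$ and $0$ otherwise, and $y_i$ has the complementary order. The differentials never lower the order. Let $\operatorname{gr}=\bigoplus\operatorname{gr}^d$ be the associated graded complex.

Let $C_{[k]}$ be the complex obtained by keeping only the components along the vectors $[k]_i$. It is defined over $\mathbb Z$. Put $\mathbb 1_k=\sum_i[k]_i$.

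**Lemma 5.1.** *For $k\ne j$, $\operatorname{gr}C_{[k]}$ is exact over every field. For $k=j$, over every field, $H^2=0$ and $H^0$ is spanned by $\mathbb 1_j$. The group $H^1$ is spanned by the coboundary of $\mathbb 1_j$ in $C_{[j]}$, whose order is one higher.*

*Proof.* By reflection in $z$ we may assume $k\ge j$.

Consider the graded second differential. For $j\le i\le k$ it maps the basis vector $q_i$ to $[k]_i$. For $1\le i\le j$ it maps $p_i$ to $[k]_{i-1}-[k]_i$. For $i<0$ it maps $q_i$ to $[k]_i-[k]_{i+1}$. So it is onto.

An element $e$ of the kernel of the first differential satisfies $e_i=e_{i-1}$ for $k-N<i\le0$. For $0\le i<k$, the component $e_{i+1}$ equals $e_i$ if $i<j$ and vanishes otherwise. If $k>j$, then also $e_{k-N}=0$, so $e=0$. If $k=j$, the kernel is spanned by $\mathbb 1_j$.

The Euler characteristic is zero, so $\dim H^1=\dim H^0$. For $k=j$, all vectors $[j]_i$ in $C^0$ have the same order. The coboundary of $\mathbb 1_j$ has coefficients $0$ and $-1$, is nonzero, and has order one higher. It is therefore not a graded coboundary. ∎

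**Proposition 5.2.** *The form (4.1) satisfies condition (i) of Definition 2.2.*

*Proof.* Put $x=x_{z_0}$ and $y=y_{z_0}$. Every weight is $x^{d^+}y^{d^-}$ times a positive analytic function of $(x^2,y^2)$, where $d^\pm$ are its orders above and below $z_0$. The bigraded complex is, up to rescaling, the complex (4.2) at $(0,z_0)$. By Lemma 4.1 it has $H^0=H^2=0$.

Choose a bihomogeneous basis of its $H^1$. Since the bigraded second differential is onto, each basis element can be corrected, one total degree at a time, by terms of higher bidegree to give a cocycle $c_\alpha$. Let $d_\alpha$ be its leading bidegree and $w_\alpha$ its class.

Call a matrix *regular* if its entry between bidegrees $d$ and $\tilde d$ is $x^{|d^+-\tilde d^+|}y^{|d^--\tilde d^-|}$ times an analytic function of $(x^2,y^2)$. Products and adjoints of regular matrices are regular. So is $\Delta^{-1}$, by Lemma 4.1 and the Cayley–Hamilton theorem. The weighted cocycles $x^{-d_\alpha^+}y^{-d_\alpha^-}c_\alpha$ also form a regular matrix. Hence

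$$
J'(w_\alpha,w_\beta)=x^{d_\alpha^++d_\beta^+}\,y^{d_\alpha^-+d_\beta^-}\,g_{\alpha\beta}, \tag{5.1}
$$

with $g$ regular and positive definite at $x=y=0$.

It follows that on each rod the vectors of length $O(r^d)$ are exactly the classes of cocycles of order at least $d$. The $w_\alpha$ are adapted to these filtrations. It remains to show that on rod $j$ this filtration is $W_j^d$.

The complex is block triangular in the order: axis complexes $C_{[k]}$, then $U$, then horizon complexes, then $\mathbb R$. By Lemma 5.1, only $W$ and $C_{[j]}$ contribute to the graded cohomology.

If $j$ is a horizon, then $\mathbb 1_j$ cancels the summand $\mathbb R$, since $F\mathbb 1_j=(1,0)$. All cohomology then has order $0$, as required.

Let $j$ be an axis rod. Then $\mathbb R$ survives in order $-1$. If $j$ is finite, $\mathbb 1_j$ cancels $v_j\in U$, and $H^1(\operatorname{gr}C_{[j]})$ survives in order $1$. If $j=0$ or $N$, the summand $\mathbb Rv_j$ itself has order $1$. The rest has order $0$, so the dimensions are correct.

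The graded horizon complexes are exact, so the generator in order $1$ extends to a cocycle of order at least $1$. For finite $j$ take the generator to be minus the coboundary of $\mathbb 1_j$ in $C_{[j]}$. Adding $\sigma_0\mathbb 1_j$ shows that its class has $U$-component $v_j$. The same is immediate for $j=0,N$.

Finally consider the functional

$$
f_j\big(p,q,(s,u)\big)=s+\sum_{h>j}\sum_{i\le0}p_i^h+\sum_{h<j}\sum_{i\ge0}q_i^h ,
$$

where the superscript denotes the $[h]$-component. It involves only summands of order $-1$. It vanishes on $\sigma_0e$, because each inner sum telescopes to $-e_0^h$ while $s=\sum_he_0^h$. On $b(s,u)$ it equals $s-\chi_j(u)$. So the classes of order at least $0$ form $W_j^0$, and those of order $1$ form $W_j^1$. ∎

**Proposition 5.3.** *The form (4.1) satisfies condition (ii) of Definition 2.2, and $\det J'=1$.*

*Proof.* Let $\mathsf w$ be $w$ multiplied by its weights. For $z\ge0$ and large $R$, every $y_i$ is comparable with $R^{1/2}$. The $p$-component of $\mathsf b(w)$ is $(\mathsf y-B_2)^{-1}E\mathsf w$, which is $O(R^{-1/2})|\mathsf w|$. Hence $\sigma^*\mathsf b(w)=O(1)|\mathsf w|$. As $\Delta^{-1}=O(R^{-1})$, formula (4.3) gives

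$$
J'(w,w)=|\mathsf w|^2\big(1+O(R^{-1})\big).
$$

For $z\le0$ apply the same argument to the cocycle $(0,-(1-B_1)^{-1}Ew,w)$. Its class is $(s+\chi_0(u),u)$. This proves (ii).

The function $\log\det J'$ is harmonic for $r>0$ by (2.3). It is bounded by Proposition 5.2 and tends to zero at infinity, so it vanishes. ∎

## 6. Patching Matrix and Cone Angles

The patching matrix adapted to a nondegenerate horizon $j$ is the analytic continuation of $J'(0,z)$ from that rod. It determines the bundle, and with it the other adaptations (Metzner 2013, Props. 6.1 and 6.2). For $n>5$ we take this as the definition.

For a weight $m$ let $\hat m=\lim_{r\to0}m/r^{o(m)}$. On rod $j$,

$$
\hat y_i^2=\hat x_i^{-2}=2(z-a_i)\ \ (1\le i\le j),\qquad \hat x_i^2=\hat y_i^{-2}=2(a_i-z)\ \ (i>j). \tag{6.1}
$$

Let $g^p_d(z)$ be the Gram matrix of the order $d$ part of $C^p$, formed with the weights $\hat m$. It is rational in $z$.

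On a horizon $\operatorname{gr}^{-1}$ is exact, and no summand has lower order. So there is a unique $e(w)$ of order $-1$ for which $b(w)+\sigma_0e(w)$ has order at least $0$. Let $c(w)$ be the order $0$ part of this cocycle, and let $\bar\sigma$ be the first differential of $\operatorname{gr}^0$. Both are constant matrices.

**Theorem 6.1.** *Let arbitrary rod data be given, and let $G$ be the minimum of (3.2), equivalently the unique positive definite solution of (3.4).*

(1) *Formula (4.3) gives the only Ernst potential that realizes the data. With (4.6) it defines a vacuum metric (2.1) that is analytic on the whole region $r>0$ and has $t$ as a time function there.*

(2) *The patching matrix adapted to a nondegenerate horizon is*

$$
P(z)=c^{\,t}\Big(g-g\,\bar\sigma\,(\bar\sigma^tg\,\bar\sigma)^{-1}\bar\sigma^tg\Big)c,\qquad g=g_0^1(z). \tag{6.2}
$$

*In particular, every well-behaved asymptotically flat five-dimensional vacuum black hole with two axial symmetries and nondegenerate horizons is given by these formulas.*

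*Proof.* The form $J'$ realizes the data by Propositions 4.2, 5.2 and 5.3, and it is unique by Lemma 2.3. It is analytic and positive definite, so $\tilde A>0$. This gives (1).

For (2), replace $b$ in (4.3) by the cohomologous cocycle $b+\sigma_0e$, whose weighted version has a limit as $r\to0$. By Lemma 4.1 the projection $\sigma\Delta^{-1}\sigma^*$ is continuous up to $r=0$, where it preserves the order. The limit is (6.2). The last statement follows from the theorem of Khuri et al. quoted in Section 2. ∎

**Theorem 6.2.** *On every finite rod $j$ of positive length, axis or horizon,*

$$
\beta_j^2=\frac{\det G_j\,\det G_{j-N}}{\det G_0}\ \prod_{1\le i\le j<l\le N}4(a_l-a_i)^2. \tag{6.3}
$$

*Proof.* On an axis rod let $\nu_1$ and $\nu_{-1}$ be the norms of $(\chi_j(v_j),v_j)$ and $(1,0)$ in $H^1(\operatorname{gr}^{1})$ and $H^1(\operatorname{gr}^{-1})$. In all other cases with $d\ne0$ the complex $\operatorname{gr}^d$ is exact, and we put $\nu_d=1$.

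By (5.1), on an axis rod $\tilde A(v_j,v_j)\sim r^2\nu_1^2$ and $\det\tilde A\sim r^2\nu_{-1}^{-2}$. By (4.6), $e^\gamma$ has order $1$ on an axis rod and order $0$ on a horizon. So in both cases

$$
\beta_j^2=\big(\widehat{e^{\gamma}}\big)^{-2}\prod_{d\ne0}\nu_d^{2d}. \tag{6.4}
$$

For $d\neq0$, form a basis of $\operatorname{gr}^dC^1$ from the images of the standard basis of $\operatorname{gr}^dC^0$, the chosen cohomology class if there is one, and preimages of the standard basis of $\operatorname{gr}^dC^2$. Its determinant, the torsion of the complex, is multiplicative over triangular blocks (Milnor 1966, §3). Each block is an integral complex. Lemma 5.1 holds over every field, so each has torsion $\pm1$. On a horizon we treat $C_{[j]}$ and $\mathbb R$ as one block, which is exact over $\mathbb Z$ in order $-1$.

Let $\Delta_d$ be the restriction of $\Delta|_{r=0}$ to the order $d$ part of $C^0$. Orders in $C^2$ exceed those in $C^0$ by one, so $\tau\tau^*$ in order $d$ is $\Delta_{d-1}$. Computing the Gram determinant of the above basis gives

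$$
\nu_d^2=\frac{\det g_d^1}{\det g_d^0\,\det g_d^2}\cdot\frac{\det\Delta_{d-1}}{\det\Delta_d}.
$$

In the product (6.4) the last factors combine to $\det\Delta$. The exponent of $\det G_i$ is $o(x_i)+o(y_{i+1})-1$. This is $1$ for $i=j$ and $i=j-N$, is $-1$ for $i=0$, and vanishes otherwise. The weights contribute $\exp(2\sum^\pm\vartheta[m])$, where $\vartheta[m]=o(m)\log\hat m$.

Since $\vartheta[rm]=\vartheta[m]+\log\hat m$, the summation of (4.8) gives

$$
\sum\nolimits^\pm\vartheta[m]=\vartheta[X_1]+\vartheta[Y_N]-\log\hat\Omega .
$$

Dividing by (4.7) cancels $\det\Delta$ and $\hat\Omega$. By (4.9) and (4.10) we are left with

$$
\beta_j^2=\frac{\det G_j\det G_{j-N}}{\det G_0}\ e^{2\vartheta[X_1]+2\vartheta[Y_N]}\prod_{i,l}\hat D_{il}.
$$

Put $\delta_i=2|z-a_i|$. Then $\hat D_{il}=\sqrt{\delta_i\delta_l}$ if $a_i$ and $a_l$ lie on the same side of the rod, and $\hat D_{il}=2|a_l-a_i|/\sqrt{\delta_i\delta_l}$ otherwise. By (6.1) the powers of the $\delta_i$ cancel against the exponential, which leaves (6.3). ∎

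**Corollary 6.3.** *Put*

$$
\mathcal E=\tfrac14\min\mathcal K+\sum_{1\le i<l\le N}(a_l-a_i)\big(\log2(a_l-a_i)-1\big).
$$

(1) *If $\ell_j>0$, then $\partial\mathcal E/\partial\ell_j=\log\beta_j$. So the data are balanced exactly when $\mathcal E$ is stationary in the lengths of the axis rods.*

(2) *The term $\min\mathcal K$ is a concave function of the rod lengths.*

(3) *The matrices $G_i$ and the cone angles are real-analytic semialgebraic functions of the data, including at degenerate horizons. For a given sequence of horizons and integral rod vectors, it is decidable whether balanced data exist.*

*Proof.* The function $\mathcal K$ is affine in the lengths, which gives (2). Differentiating at the minimum and using (6.3) gives (1). Analyticity follows from the implicit function theorem and the positivity of (3.5). The conditions (3.4), $G>0$ and $\beta_j=1$ are semialgebraic, so the rest of (3) is the Tarski–Seidenberg theorem. ∎

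A four-dimensional counterpart of (1), for the renormalized harmonic map energy, is due to Han et al. (2025).

**Remark 6.4.** Let $F_{\mathbb R}$ be the $\mathbb R$-component of $F$. Taking $w=(1,0)$ in (4.3) gives the squared lapse

$$
r^2/\det\tilde A=1-F_{\mathbb R}\Delta^{-1}F_{\mathbb R}^*.
$$

For $n=5$ the mass parameter $\mu=8M/3\pi$ is therefore $F_{\mathbb R}F_{\mathbb R}^*$.

**Example 6.5** (Myers–Perry). Take $n=5$ and $N=2$, with one horizon of length $\ell$ and covector $L$. Then

$$
\mathcal K=\frac{G_0}{G_1}+\frac{G_0}{G_{-1}}+\frac1{G_0}+L(v_0)^2G_1+L(v_2)^2G_{-1}+2\ell\log\frac{G_1G_{-1}}{G_0}.
$$

Put $\mu=1/G_0$, $A_0=L(v_0)^2G_1$ and $A_2=L(v_2)^2G_{-1}$. Equation (3.4) gives

$$
\mu=2\ell+A_0+A_2,\qquad L(v_k)^2=\mu A_k(A_k+2\ell).
$$

Let $\varrho_\pm^2$ be the roots of $(\varrho^2+a^2)(\varrho^2+b^2)=\mu\varrho^2$. The positive solution is

$$
2\ell=\varrho_+^2-\varrho_-^2,\qquad A_0=a^2+\varrho_-^2,\qquad A_2=b^2+\varrho_-^2,\qquad L=(\mu a,\mu b).
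$$

Formula (6.3) returns the surface gravity $(\varrho_+^2-\varrho_-^2)/\mu\varrho_+$ of Myers & Perry (1986). ■

**Example 6.6** (Black ring). Take $n=5$ and $N=3$, with rod $1$ a horizon, $v_2=v_0$ and $L(v_0)=0$. The axis and horizon sites decouple.

On the axis sites, (3.4) gives $G_2=1/4\ell_2^2$ and $G_0/G_{-1}=2\ell_2$. On the horizon sites, with $A=L(v_3)^2G_{-1}$, it gives $\mu=1/G_0=2\ell_1+A$ and $G_0/G_{-1}=2\ell_1+2\ell_2+A$. Hence

$$
\beta_2^2=\frac{2(\ell_1+\ell_2)^2}{\ell_2\,(2\ell_1+2\ell_2+A)}.
$$

Write $\ell_1:\ell_2=2\nu:(1-\nu)$. Then $\beta_2=1$ gives $L(v_3)^2/\mu^3=(1+\nu)^3/8\nu$. This is the equilibrium curve of the black ring (Emparan & Reall 2006). ■

## 7. Summary and Outlook

The relation between the outer patching matrices, and the algebraic equations obtained from inverse scattering, are necessary conditions on $P$. We have replaced them by a construction of $P$ and $J'$ that works for all rod data. Existence and uniqueness of its parameters follow from convexity in finite dimensions. Positivity of $G$ excludes singularities off the axis, and the balance conditions become the determinant equations (6.3).

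Some points remain outside this article. The coefficients $\omega^I$ are still found by a quadrature. We have obtained the analytic boundary form (5.1) of the Ernst potential, but have not carried out the extension of balanced metrics across $r=0$. Nor have we decided which rod structures can be balanced, although Corollary 6.3 makes this a finite algebraic question for each of them. Ends of the form $\mathbb R^{1,3}\times T^{n-4}$ would need different weights on $W$ and are not treated.
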